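\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,cite}
\newcommand{\dcp}{\delta_{\mathrm{CP}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{result}{Result}

\title{\bf Lowering the Exposure for Leptonic CP Violation at DUNE and T2HK
using Sequential Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
DUNE and T2HK together are projected to establish leptonic CP violation at
$3\sigma$ for 75\% of the values of $\dcp$ with half of their nominal
exposures. That projection fixes the exposure before the data are seen. We show
that the same CP coverage costs less if the data decide when the test ends.
Working in the Gaussian approximation, with two published coverages as input, we
give an explicit stopping rule that keeps the 75\% coverage and the $3\sigma$
false-discovery probability for all $\theta_{23}$. It never needs more than the
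nominal exposure. Its expected exposure is below one half of nominal for every
$\dcp$, below 0.16 for maximal CP violation, and below 0.30 on average over
$\dcp$. The gain grows without bound with the coverage. For exact Poisson counts
and arbitrary normalization errors, we prove under a rank condition on the
spectra that a coverage $1-u$ can be reached with a mean exposure of order $1/u$.
This order is optimal, while every fixed-exposure test needs order $1/u^2$. At
high significance, the best ratio of the two exposures in the Gaussian model is
$\sin(\pi u)/\pi$.
\end{abstract}

\section{Introduction and Motivation}

CP violation (CPV) is one of the conditions for generating the baryon asymmetry
of the Universe~\cite{Sakharov}. It is established for quarks. For leptons it
would follow from a Dirac phase $\dcp$ different from $0$ and $\pi$, a question
that T2K and NOvA have not settled~\cite{T2KNOvA}. The next long-baseline
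experiments are judged by their \emph{CP coverage}: the fraction of true $\dcp$
for which a discovery has probability at least $1/2$. The usual target is 75\% at
$3\sigma$.

Agarwalla, Das, Giarnetti, Meloni and Singh~\cite{ADGMS} found that neither DUNE
nor T2HK meets this target for all $\theta_{23}$ with nominal exposure and
systematics, but that their combination does so with half of the nominal
exposures. The combination had been studied earlier, for instance in
Ref.~\cite{Fukasawa}. The collaborations have given their own
projections~\cite{DUNE,HK}, and both now expect $5\sigma$ for more than 60\% of
the phases~\cite{Dolan}.

All these sensitivities refer to a test performed once, at a preset exposure.
This exposure is dictated by the hardest covered phases, those $22.5^\circ$ away
from CP conservation, and most phases need much less. One cannot simply announce
a discovery when $\Delta\chi^2$ first passes 9, because repeated looks inflate
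the false-discovery probability.

Sequential analysis~\cite{Wald,Siegmund} was made for this situation, and we take
our tools from it. These are the triangular
test~\cite{Anderson,Fabian,Lorden,Whitehead}, the independent increments of
efficient estimators~\cite{JT}, test martingales~\cite{Ville,Robbins}, and the
large-threshold theory of Schwarz~\cite{Schwarz}. Sequential tests have been
proposed for cosmic-ray searches~\cite{BenZvi}, and test martingales are reviewed
for particle physics in Ref.~\cite{Grosso}. We know of no earlier application to
CP coverage.

In this paper we lower the exposure of Ref.~\cite{ADGMS} from $0.5$ to a mean of
less than $0.30$, with unchanged detectors and systematic uncertainties. We also
find the optimal growth of the mean exposure with the coverage. The scope of
these claims should be clear from the start. The gain is in \emph{expected}
exposure; we do not raise the coverage at a preset exposure. The numbers for
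DUNE\,+\,T2HK rest on the Gaussian model and on published coverages, and we have
run no simulation. The scaling law of Sec.~\ref{sec:poisson} needs neither.

Sec.~\ref{sec:prob} isolates the CP-odd part of the event rates, and
Sec.~\ref{sec:exp} describes the statistical model and its inputs. Our results
are in Sec.~\ref{sec:res}. Sec.~\ref{sec:imo} treats the inverted mass ordering,
Sec.~\ref{sec:sum} concludes, and Appendix~\ref{app} deals with $5\sigma$.

\section{Discussion at the Probability Level}
\label{sec:prob}

As in Ref.~\cite{ADGMS}, the matter density is constant, and $\theta_{12}$,
$\theta_{13}$ and the mass splittings are fixed. We write $s=\sin\dcp$.

\subsection{CP-even and CP-odd spectra}

The following factorization is standard~\cite{KTY,Akhmedov}. With
$\Gamma=\mathrm{diag}(1,1,e^{i\dcp})$, the evolution matrix is
$R_{23}\Gamma\,\mathcal S\,\Gamma^\dagger R_{23}^T$, where $\mathcal S$ is
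symmetric and independent of $\theta_{23}$ and $\dcp$. Put
$\eta_1=\cos2\theta_{23}$ and $\eta_2=\sin2\theta_{23}\cos\dcp$. Then
\begin{align}
P_{\mu e}&=\tfrac{1+\eta_1}{2}|\mathcal S_{12}|^2
+\tfrac{1-\eta_1}{2}|\mathcal S_{13}|^2
+\eta_2\,\mathrm{Re}(\mathcal S_{12}^*\mathcal S_{13})
+s\sin2\theta_{23}\,\mathrm{Im}(\mathcal S_{12}^*\mathcal S_{13}),\label{eq:pme}\\
P_{\mu\mu}&=\left|\tfrac{1+\eta_1}{2}\mathcal S_{22}
+\tfrac{1-\eta_1}{2}\mathcal S_{33}+\eta_2\mathcal S_{23}\right|^2 .
\end{align}
Also $P_{ee}=|\mathcal S_{11}|^2$, and $P_{e\mu}$ is $P_{\mu e}$ with $s\to-s$.
The $\tau$ channels follow from unitarity. For antineutrinos, $\dcp$ and the
matter potential change sign.

Folding with fluxes, cross sections and detector response is a linear operation.
The vector of event rates $\lambda_i$ in all bins is therefore exactly
\begin{equation}
\lambda=e+s\,\sin2\theta_{23}\;o ,\qquad e\in V. \label{eq:split}
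\end{equation}
Here $V$ is spanned by the coefficients of
$1,\eta_1,\eta_2,\eta_1^2,\eta_1\eta_2,\eta_2^2$, taken separately for each
signal and background channel of each sample. Every CP-conserving prediction lies
in $V$, whatever $\theta_{23}$ and the normalizations are.

\subsection{A rank condition}

In Sec.~\ref{sec:poisson} we assume
\begin{equation}
o\notin V. \label{eq:rank}
\end{equation}
It is enough that this holds in one sample. For a pure $\nu_\mu\to\nu_e$ sample
with perfect resolution and fine bins it holds generically, as we now show.

In vacuum, let $\phi_{jk}=\Delta m^2_{jk}L/2E$. The function $|\mathcal S_{12}|^2$
is proportional to $1-\cos\phi_{21}$. In $|\mathcal S_{13}|^2$ and
$\mathrm{Re}(\mathcal S_{12}^*\mathcal S_{13})$, the coefficients of
$(\cos\phi_{31},\cos\phi_{32})$ are proportional to $(c_{12}^2,s_{12}^2)$ and
$(1,-1)$. These three functions are thus independent, and they are even in $1/E$.
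The fourth function in Eq.~(\ref{eq:pme}) is odd and nonzero. By analyticity the
four are independent on any energy interval. Their Gram determinant is analytic
in the density, so it vanishes only at isolated densities.

For a realistic response, Eq.~(\ref{eq:rank}) is a finite linear-algebra check,
which we have not performed. Our numbers for DUNE\,+\,T2HK do not use it.

\section{Experimental Inputs and Statistical Details}
\label{sec:exp}

We measure the exposure $t$ in units of the nominal one of Ref.~\cite{ADGMS}:
480 kt$\cdot$MW$\cdot$yr for DUNE and 2431 kt$\cdot$MW$\cdot$yr for T2HK, with
appearance normalization errors of 2\% and 5\%. All samples are taken to
accumulate in their nominal proportions. A test has \emph{level} $\alpha$ if it
claims CPV with probability at most $\alpha$ when CP is conserved. For $3\sigma$,
$\alpha=2\Phi(-3)=2.70\times10^{-3}$, with $\Phi$ the normal distribution
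function. The symbol $\E$ averages over the data, and $\av{\cdot}$ averages over a
uniform $\dcp$.

\subsection{The Gaussian model}

We take the counts to be Gaussian with known variances, and linear in the
nuisance parameters $\xi$. After subtracting a reference spectrum and rescaling
each bin, the data up to exposure $t$ are
\begin{equation}
t\,(s\,\tilde o+N\xi)+\mathbf W(t),
\end{equation}
with $\mathbf W$ a standard Brownian motion. The vector $\xi$ contains the
systematic pulls, which have Gaussian auxiliary measurements. It also contains
the shift of $\theta_{23}$ and the coefficient $\cos\dcp$, which are left free.
Let $\Pi$ be the auxiliary precision matrix, which vanishes on the free
parameters. The least-squares estimator $\hat s(t)$ has variance $1/I(t)$, where
\begin{equation}
I(t)=\min_\xi\left[\,t\,\|\tilde o+N\xi\|^2+\xi^T\Pi\,\xi\,\right]. \label{eq:I}
\end{equation}
We need two properties of this model.

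First, $I(t)$ is a minimum of nondecreasing linear functions and is at most
$t\|\tilde o\|^2$. So it is continuous, nondecreasing and \emph{concave}, with
$I(0)=0$.

Second, for $t<t'$ the minimum-variance estimator $\hat s(t')$ is uncorrelated
with $\hat s(t)-\hat s(t')$, which is an unbiased estimator of zero. Hence
$S=I\hat s$ satisfies $\mathrm{Cov}(S(t),S(t'))=I(t)$. In other words, $S$ is a
Brownian motion with drift $s$ in the ``time'' $v=I(t)$~\cite{JT}. This is true
although the same systematic errors affect early and late data.

\subsection{Inputs from simulation}

The usual fixed-exposure test has Asimov $\Delta\chi^2=I(t)s^2$. Its coverage at
$n\sigma$ is
\begin{equation}
f=1-\frac2\pi\arcsin\frac{n}{\sqrt{I(t)}} . \label{eq:cov}
\end{equation}
For DUNE\,+\,T2HK with normal ordering and $\sin^2\theta_{23}\in[0.4,0.6]$,
Ref.~\cite{ADGMS} reports a $3\sigma$ coverage of at least 75\% at $t=1/2$ and
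more than 77\% at $t=1$. (The first figure is displayed there for
$\sin^2\theta_{23}=0.45$, $0.5$, $0.55$ and extended to the full range.) Define
\begin{equation}
A=\frac{3}{\sin22.5^\circ}=7.8394,\qquad v_0=A^2=61.456 .
\end{equation}
Since $9/\sin^220.7^\circ=72.03>\frac76v_0$, Eq.~(\ref{eq:cov}) turns the two
coverages into
\begin{equation}
I(\tfrac12)\ge v_0,\qquad I(1)\ge\tfrac76\,v_0 . \label{eq:input}
\end{equation}
These are our only numerical inputs for this setup.

Identifying the simulated coverage with Eq.~(\ref{eq:cov}) is an approximation.
In particular, it ignores the nonlinearity in $\theta_{23}$ near maximal mixing.
Table~\ref{tab:check} checks it by predicting the $5\sigma$ coverages of
Ref.~\cite{ADGMS} from its $3\sigma$ ones. The prediction is accurate for
coverages near 75\%, and pessimistic for lower ones.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
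Setup & $3\sigma$, Ref.~\cite{ADGMS} & $5\sigma$, Eq.~(\ref{eq:cov}) &
$5\sigma$, Ref.~\cite{ADGMS}\\ \hline
DUNE\,+\,T2HK, lowest & 77 & 60 & $\sim60$\\
DUNE, highest & 75 & 56 & 56\\
T2HK, highest & 73 & 52 & 52\\
DUNE, lowest & 68 & 41 & 45\\
T2HK, lowest & 63 & 26 & 33\\ \hline
\end{tabular}
\caption{CP coverage (\%) at nominal exposure. ``Highest'' and ``lowest'' refer
to the variation with $\theta_{23}$.}
\label{tab:check}
\end{table}

\subsection{Standard facts}

We use the following facts from probability theory~\cite{Wald,Siegmund,Ville}.
\begin{enumerate}
\item[(F1)] A Brownian bridge of duration $x$, whose ends lie at distances $a$
and $z$ on the same side of a straight line, avoids that line with probability
$1-e^{-2az/x}$.
\item[(F2)] The time $\zeta$ at which a Brownian motion with drift $\gamma$ first
reaches $a>0$ satisfies $\E e^{-k\zeta}=\exp[a(\gamma-\sqrt{\gamma^2+2k})]$ for
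$k>0$. If $\gamma>0$, then $\E\zeta=a/\gamma$.
\item[(F3)] A nonnegative martingale that starts at 1 ever reaches $M$ with
probability at most $1/M$.
\item[(F4)] Suppose that a Brownian or Poisson experiment gains Kullback--Leibler
divergence $D$ per unit time between two hypotheses. If a test of duration $\tau$
claims discovery with probability $p$ under the first and at most $\alpha<p$
under the second, then under the first
\[
D\,\E\tau\ge p\ln\frac p\alpha+(1-p)\ln\frac{1-p}{1-\alpha}.
\]
\end{enumerate}

\section{Our Results}
\label{sec:res}

\subsection{CP coverage at fixed exposure}
\label{sec:fixed}

We first check that little can be gained at a preset exposure. Consider any
$3\sigma$ test based on $Z=\sqrt I\,\hat s$, which is normal with unit variance.
If the test covers only one sign of $s$, its coverage is at most 50\%. Otherwise,
let it cover the means $m_+>0$ and $-m_-<0$.

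The Neyman--Pearson lemma gives $m_\pm\ge2.78$. At the mean $m_+$, the event
``discovery and $Z>0$'' therefore has probability at least
$\frac12-\Phi(-2.78)>\Phi(-0.01)$. By the same lemma, its probability at $s=0$ is
at least $\Phi(-m_+-0.01)$. Adding the negative side gives
\[
\Phi(-m_+-0.01)+\Phi(-m_--0.01)\le2\Phi(-3),
\]
and convexity gives $(m_++m_-)/2\ge2.99$. Since $\arcsin$ is convex too, the
coverage is at most $1-\frac2\pi\arcsin(2.99/\sqrt I)$. At $I=v_0$ this is
75.1\%. The $\Delta\chi^2$ test is thus essentially optimal among such tests, and
we turn to the stopping time.

\subsection{A sequential test for DUNE\,+\,T2HK}
\label{sec:test}

Let $x=I(t)/v_0$ and $X=S/A$. Then
\begin{equation}
X(x)=\mu x+W(x),\qquad \mu=A\sin\dcp ,
\end{equation}
with $W$ a standard Brownian motion. The positive branch of the test continues
while
\begin{equation}
-2+\tfrac92x<X(x)<2+\tfrac32x\qquad\text{and}\qquad x<\tfrac76 . \label{eq:rule}
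\end{equation}
It claims CPV if $X$ leaves through the upper line, or if it reaches $x=7/6$ with
$X>3x$. The negative branch is the same rule applied to $-X$. Let the branches
stop at $\tau_+$ and $\tau_-$. The test is over by $\tau=\max(\tau_+,\tau_-)$, and
we denote by $T$ the exposure collected by then.

This is a truncated double triangular test~\cite{Whitehead}. The triangle suits
CP coverage because its midline can be placed on the edge of the covered region,
where the discovery probability has to be $1/2$.

\begin{result}\label{res:main}
In the Gaussian model, for every $\theta_{23}$ for which Eq.~(\ref{eq:input})
holds, this test has the following properties.
\begin{enumerate}
\item[(a)] Its false-discovery probability is below $2.66\times10^{-3}$, so it is
a $3\sigma$ test.
\item[(b)] Its CP coverage is at least 75\%.
\item[(c)] Always $T\le1$, and $\E T<0.5$ for every $\dcp$. At
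$\dcp=\pm90^\circ$, $\E T<0.16$.
\item[(d)] $\av{\E T}<0.30$, and $\av{P(T>1/2)}<0.08$.
\end{enumerate}
\end{result}

We derive (a) and (b) here, and (c) and (d) in the next subsection. Put
\[
Y=X-3x,\qquad \nu=\mu-3,\qquad r(x)=2-\tfrac32x .
\]
The process $Y$ has drift $\nu$, and Eq.~(\ref{eq:rule}) reads $|Y|<r$. The
positive branch claims CPV exactly when $Y(\tau_+)>0$. Let $z=r-|Y|$ be the
distance to the nearer line. By (F1), the paths that survive to time $x$ have a
density in $Y$ of at most
\begin{equation}
(2\pi x)^{-1/2}\,e^{-(Y-\nu x)^2/2x}\left(1-e^{-4z/x}\right). \label{eq:dens}
\end{equation}

\paragraph{Coverage.} At $\mu=3$, symmetry gives the positive branch a discovery
probability of exactly $1/2$. Increasing $\mu$ raises every path, which cannot
undo a discovery. All phases with $|\mu|\ge3$, that is with
$|\sin\dcp|\ge\sin22.5^\circ$, are therefore covered. This proves (b).

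\paragraph{False-discovery probability.} The likelihood ratio of $\mu=0$ to
$\mu=3$ is
\[
e^{-3X+9x/2}=e^{-6}\,e^{3(r-Y)} .
\]
It equals $e^{-6}$ on the upper line. At the truncation, $0<z<1/4$, so
$e^{3z}-1\le4.5z$, and the density (\ref{eq:dens}) is at most $0.37\cdot4z$. At
$\mu=0$ each branch thus claims CPV with probability at most
\[
e^{-6}\left[\frac12+\int_0^{1/4}(0.37\cdot4z)(4.5z)\,dz\right]<0.535\,e^{-6}.
\]
The sum for the two branches is below $2.66\times10^{-3}$. This proves (a).

\subsection{Exposure used by the test}
\label{sec:cost}

By concavity, $I(t)$ lies above the broken line through $(0,0)$,
$(\frac12,v_0)$ and $(1,\frac76v_0)$. Therefore
\begin{equation}
T\le\tfrac12\tau+\tfrac52(\tau-1)_+\le1 , \label{eq:T}
\end{equation}
where $y_+=\max(y,0)$. By symmetry we may take $\mu\ge0$.

\paragraph{The positive branch.} Wald's identity gives
$|\nu|\,\E\tau_+=|\E Y(\tau_+)|\le2-\frac32\E\tau_+$, and so
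\begin{equation}
\E\tau_+\le\frac{2}{\frac32+|\mu-3|}. \label{eq:wald}
\end{equation}
Near $\mu=3$ a better bound is available. Dropping the Gaussian exponential in
Eq.~(\ref{eq:dens}) and integrating over $Y$, we find
\begin{equation}
P(\tau_+>x)\le B(x)=\sqrt{\frac2\pi}\left[\frac2{\sqrt x}-\frac74\sqrt x
+\frac{\sqrt x}{4}\,e^{6-8/x}\right].
\end{equation}
To integrate the last term up to $x_2$, use $\sqrt x\le x_2^{5/2}/x^2$. This gives
\begin{align*}
\int_{0.6}^1B\,dx&\le\sqrt{2/\pi}\,(0.27717+0.00423)<0.2246,\\
\int_1^{7/6}B\,dx&\le\sqrt{2/\pi}\,(0.01700+0.01328)<0.0242 .
\end{align*}
For all $\mu$ it follows that
\begin{equation}
\E\tau_+<0.8488,\qquad \E(\tau_+-1)_+<0.0242 . \label{eq:peak}
\end{equation}

\paragraph{The negative branch.} This branch runs only while $X<2-\frac92x$. It
can outlast the positive branch only if the latter stops on its lower line, at a
time $\zeta<4/9$. The path is then a distance $4-9\zeta$ below the line
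$2-\frac92x$, and approaches it with drift $\mu+\frac92$. We use (F2) and the
inequality $y_+\le\frac43e^{3y/4-1}$. With $\gamma=\frac92-\mu$,
\begin{equation}
\E(\tau-\tau_+)\le\frac{\E(4-9\zeta)_+}{\mu+\frac92}\le q(\mu)
=\frac{4}{3}\,\frac{\exp\big(2+2\gamma-2\sqrt{\gamma^2+13.5}\,\big)}{\mu+\frac92}.
\end{equation}
We have $q(0)=0.1596$ and $(\ln q)'(0)=-0.673$. On $[0,A]$,
\[
(\ln q)''=-\frac{27}{(\gamma^2+13.5)^{3/2}}+\frac1{(\mu+\frac92)^2}<-0.13+0.05<0 .
\]
So $q$ is decreasing and
\begin{equation}
q(\mu)\le0.16\,e^{-2\mu/3}. \label{eq:q}
\end{equation}
Finally, $\tau_->1$ requires $X(1)<-2.5$. Hence
$\E(\tau_--1)_+\le\frac16\Phi(-2.5-\mu)$.

\paragraph{Each value of $\dcp$.} We insert these bounds in Eq.~(\ref{eq:T}). For
$\mu\ge2.1$, Eq.~(\ref{eq:peak}) and $q(2.1)<0.0280$ give
\[
\E T\le\tfrac12(0.8488+0.0280)+0.0605+10^{-5}<0.499 .
\]
For $\mu\le2.1$, Eqs.~(\ref{eq:wald}) and (\ref{eq:q}) give
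\[
\E T\le\frac1{4.5-\mu}+0.08\,e^{-2\mu/3}+0.0605+0.0026 .
\]
The right side is convex in $\mu$, and equals $0.365$ and $0.4995$ at the two
ends. At $\mu=A$, $\E\tau\le0.3155+0.0009$ and
$P(\tau>1)\le\Phi(3.5-A)<10^{-5}$, so $\E T<0.16$. This proves (c).

\paragraph{Average over $\dcp$.} For uniform $\dcp$, the density of $|\mu|$ is
$\rho(\mu)=(2/\pi)(A^2-\mu^2)^{-1/2}$, which is increasing. We average the three
contributions in turn.

The bound (\ref{eq:wald}) is integrated with
\[
\int\frac{d\delta}{\sin\delta-\sin\psi}=\frac1{\cos\psi}
\ln\left|\frac{\sin\frac{\delta-\psi}2}{\cos\frac{\delta+\psi}2}\right| .
\]
The result is
\begin{align}
J&=\frac4\pi\left[\int_0^{\pi/8}\frac{d\delta}{4.5-A\sin\delta}
+\int_{\pi/8}^{\pi/2}\frac{d\delta}{A\sin\delta-1.5}\right]\nonumber\\
&=\frac4\pi\,(0.14490+0.29371)<0.5585 . \label{eq:J}
\end{align}
On $|\nu|<29/34$, Eq.~(\ref{eq:peak}) lets us replace this bound by $0.85$. The
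replacement removes an area $4\ln(80/51)-1.45=0.3508$, in a region where
$\rho\ge\rho(2.1)>0.0842$. The positive branch therefore contributes less than
$0.5585-0.0295=0.529$.

Next, $\sin\delta\ge2\sqrt2\,\delta/\pi$ on $[0,\pi/4]$, and
$\sin\delta\ge1/\sqrt2$ on $[\pi/4,\pi/2]$. With $k=2A/3$ this gives
\[
\av{e^{-k|s|}}\le\frac1{\sqrt2\,k}+\frac12e^{-k/\sqrt2}<0.148 .
\]
By Eq.~(\ref{eq:q}), the negative branch adds less than $0.024$. Thus
\begin{equation}
\av{\E\tau}<0.553 . \label{eq:tau}
\end{equation}

Last, survival to a time $x\ge1$ requires $|X|/x\in[2.5,3.5]$. We bound the
$\dcp$-averaged density of $|X|/x$ on this interval. Phases with $|\mu|\le6$
contribute at most $\rho(6)=0.1262$. The other phases have total weight $0.446$
and lie at least 2.5 standard deviations away, so they add less than $0.008$. The
density is therefore below $0.135$. Including the factor from (F1), we obtain for
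$x\ge1$
\[
\av{P(\tau>x)}\le0.135\sqrt{2\pi}\,B(x).
\]
This yields $\av{P(\tau>1)}<0.077$ and $\av{\E(\tau-1)_+}<0.0082$. Note that
$T>1/2$ requires $\tau>1$. Equation~(\ref{eq:T}) now gives
\begin{equation}
\av{\E T}<\tfrac12(0.553)+\tfrac52(0.0082)=0.297 ,
\end{equation}
which proves (d).

\subsection{CP coverage as a function of exposure}
\label{sec:poisson}

We now drop the Gaussian model and ask how the cost grows as the coverage $1-u$
approaches 100\%. The counts $n_i(t)$ are independent Poisson processes with the
positive rates (\ref{eq:split}).

Assume Eq.~(\ref{eq:rank}). Let $w$ be the component of $o$ orthogonal to $V$,
scaled so that $|w_i|\le1$. Then $\sum_iw_i\lambda_i=0$ under every CP-conserving
hypothesis. There are also constants $\kappa>0$ and $\Lambda\ge4\kappa/3$ with
\begin{equation}
\Big|\sum_iw_i\lambda_i\Big|\ge\kappa|s|,\qquad \sum_iw_i^2\lambda_i\le\Lambda .
\label{eq:kappa}
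\end{equation}
They can be chosen uniformly for $\sin^2\theta_{23}\in[0.4,0.6]$, and for true
normalizations in any compact range on which $w\cdot o>0$.

Let $D(\dcp)$ be the Kullback--Leibler divergence per unit exposure from the true
rates to the rates $\lambda^0$ at the nearer CP-conserving phase, with all other
parameters unchanged. The rates are polynomials in $s$ and $\cos\dcp$, and
$1-|\cos\dcp|\le|s|$. So there is a constant $K$ with
\begin{equation}
D\le\sum_i\frac{(\lambda_i-\lambda_i^0)^2}{\lambda_i^0}\le Ks^2 . \label{eq:K}
\end{equation}

\begin{result}\label{res:scaling}
Let $0<u<1$, $\alpha<1/2$ and $k_\alpha=-\frac12\ln[4\alpha(1-\alpha)]$.
\begin{enumerate}
\item[(a)] Under Eq.~(\ref{eq:rank}) there is a test of coverage at least $1-u$,
whose level is $\alpha$ for all $\theta_{23}$ and all normalizations, with
\[
\av{\E T}\le\frac{9\Lambda}{2\kappa^2}\;\frac{3\ln(6/\alpha)+1}{u}.
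\]
\item[(b)] Every test of level $\alpha$ and coverage at least $1-u$ has
\[
\av{\E T}\ge\frac{2k_\alpha}{\pi K}\cot\frac{\pi u}2 .
\]
\item[(c)] If its exposure is fixed in advance, then
$T\ge k_\alpha/[K\sin^2(\pi u/2)]$.
\end{enumerate}
\end{result}

\paragraph{The test.} For each integer $j\ge0$ with $2^ju\le1$, put
$\beta_j=2^{j+1}u\kappa/(3\Lambda)\le\frac12$ and
\[
M_j^\pm(t)=\prod_i(1\pm\beta_jw_i)^{n_i(t)} .
\]
We claim CPV as soon as some $M_j^\pm$ reaches $2^{j+2}/\alpha$. Otherwise we stop
at $T_{\max}=2C\ell/u^2$, where $C=9\Lambda/(2\kappa^2)$ and $\ell=\ln(6/\alpha)$.

The process $M_j^\pm$ has independent multiplicative increments and mean
$\exp(\pm\beta_jt\sum_iw_i\lambda_i)$. If CP is conserved, it is thus a martingale
of mean one. By (F3), the level is at most $2\sum_j\alpha\,2^{-j-2}\le\alpha$.

Now let $y=|s|\ge u$. Choose $j$ with $2^ju\le y<2^{j+1}u$, and choose the sign of
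$\sum_iw_i\lambda_i$. Then $\beta_j$ lies between $\kappa y/(3\Lambda)$ and
$2\kappa y/(3\Lambda)$. Since $\ln(1+a)\ge a-a^2$ for $|a|\le\frac12$, the drift of
$\ln M_j^\pm$ is at least
\[
\beta_j\kappa y-\beta_j^2\Lambda\ge\frac{2\kappa^2y^2}{9\Lambda}=\frac{y^2}{C}.
\]
Its jumps are at most $\ln\frac32$. By Wald's identity, the expected time to reach
the threshold is at most
\[
F(y)=\frac{C\,[\ell+\ln(y/u)]}{y^2}.
\]
The function $F$ decreases on $y\ge u$, and $F(u)=T_{\max}/2$. By Markov's
inequality, every phase with $|s|\ge u$ is covered.

Let $h\pi/2$ be the distance from $\dcp$ to the nearer CP-conserving value. Then
$h$ is uniform on $[0,1]$ and $|s|\ge h$. So the coverage is at least $1-u$, and
\[
\av{\E T}\le uT_{\max}+\int_u^\infty F(h)\,dh=\frac{C(3\ell+1)}{u}.
\]
This proves (a).

\paragraph{The lower bounds.} At a covered phase, (F4) and Eq.~(\ref{eq:K}) give
$\E T\ge k_\alpha/(Ks^2)$. Among sets of phases of fraction at least $1-u$, the
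integral of $1/s^2$ is smallest for $|s|\ge\sin(\pi u/2)$. Integrating over this
set gives (b). Any such set also contains phases with $|s|$ below, or arbitrarily
close to, $\sin(\pi u/2)$. This gives (c).

\medskip
For small $u$, halving the uncovered fraction thus costs a factor of two in the
scaling of the mean exposure, instead of a factor of four. Normalization errors
impose no floor on $u$. The constant in (a) is generous, and at 75\% coverage the
test of Sec.~\ref{sec:test} is the one to use.

\subsection{The limit of high significance}
\label{sec:sharp}

In the Gaussian model we can also find the sharp constant. Let
$b=\min_\xi\|\tilde o+N\xi\|^2$, and assume $b>0$. This is the counterpart of
Eq.~(\ref{eq:rank}). Equation~(\ref{eq:I}) gives $bt\le I(t)\le bt+\text{const}$.

\begin{result}\label{res:sharp}
Fix $0<u<1$, put $y_0=\sin(\pi u/2)$, and let $L=\ln(1/\alpha)\to\infty$. Consider
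level-$\alpha$ tests based on $S$ whose discovery probability tends to one for
every $|s|>y_0$. The least fixed exposure and the least mean exposure are
asymptotically
\[
\frac{2L}{b\,y_0^2}\qquad\text{and}\qquad\frac{4L}{\pi b}\cot\frac{\pi u}2 .
\]
Their ratio is $\sin(\pi u)/\pi$.
\end{result}

Let $v$ be the information at stopping. By (F4) with $D=s^2/2$, we have
$\E v\ge(2+o(1))L/s^2$ for each $|s|>y_0$. Letting $|s|\to y_0$ gives the lower
bound for fixed exposure, and the $\Delta\chi^2$ test attains it. Averaging over
$\dcp$ with Fatou's lemma gives the lower bound for the mean.

To attain the latter we follow the idea of Ref.~\cite{Schwarz}. Fix a small
$\epsilon>0$. Take a finite set $G$ such that each $s$ with $y_0\le|s|\le1$ has a
$g\in G$ with $(g-s)^2\le\epsilon s^2$. The test has three rules:
\begin{itemize}
\item claim CPV when $gS-g^2v/2\ge L+\ln|G|$ for some $g\in G$;
\item stop without a claim at $v=\sqrt L$ if $|S|<(y_0-\epsilon)\sqrt L$;
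\item stop in any case at $v_{\max}=2(1+\epsilon)L/[(1-\epsilon)y_0^2]$.
\end{itemize}
By (F3), the level is $\alpha$. For $|s|\ge y_0$, one of the processes in the
first rule has drift at least $(1-\epsilon)s^2/2$. The discovery probability then
tends to one by the law of large numbers, and (F2) gives
\[
\E v\le\frac{2(L+\ln|G|)}{(1-\epsilon)s^2}.
\]
For $|s|\le y_0-2\epsilon$, the second rule stops the test with probability
tending uniformly to one, so $\E v=o(L)$. The remaining phases form a fraction
$O(\epsilon)$, and each costs at most $v_{\max}$. Averaging and letting
$\epsilon\to0$ completes the proof.

The limiting ratio is $0.225$ at 75\% coverage and $0.098$ at 90\%.

\section{CP coverage for the Inverted Mass Ordering}
\label{sec:imo}

The rule (\ref{eq:rule}) does not depend on the ordering, which enters only
through $I(t)$. For a known inverted ordering, Ref.~\cite{ADGMS} reports a
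coverage of 77--82\% for DUNE\,+\,T2HK at nominal exposure, and gives no result at
half exposure. Only the second inequality of Eq.~(\ref{eq:input}) is then
available. Concavity gives $T\le\frac67\tau$, and Eq.~(\ref{eq:tau}) gives
\begin{equation}
\av{\E T}<0.48 ,
\end{equation}
again with 75\% coverage at $3\sigma$.

The same argument applies to any setup described by the model, including newer
projections with smaller systematic errors. If its fixed-exposure coverage is
77\% at an exposure $t_0$, the sequential test covers 75\% with a mean exposure
below $0.48\,t_0$.

\section{Summary and Conclusions}
\label{sec:sum}

We have studied how much exposure a given CP coverage requires when the stopping
time may depend on the data. Table~\ref{tab:sum} compares the outcome with
Ref.~\cite{ADGMS}. Our main findings are as follows.

\begin{itemize}
\item In the Gaussian model, DUNE\,+\,T2HK reaches 75\% coverage at $3\sigma$ with
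a mean exposure below 0.30 of nominal, instead of 0.5. The expected exposure is
below 0.5 at every $\dcp$.
\item The price is that the test sometimes runs past half of the nominal
exposure. This happens in fewer than 8\% of cases, and the test never needs more
than the nominal exposure.
\item For exact Poisson counts that satisfy Eq.~(\ref{eq:rank}), the optimal mean
exposure for coverage $1-u$ is of order $1/u$. Every fixed-exposure analysis of
the same data needs order $1/u^2$.
\item At high significance, the best ratio of mean to fixed exposure in the
Gaussian model is $\sin(\pi u)/\pi$.
\end{itemize}

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|}
\hline
DUNE\,+\,T2HK, normal ordering & Fixed~\cite{ADGMS} & Sequential\\ \hline
CP coverage at $3\sigma$ & $\ge75\%$ & $\ge75\%$\\
Expected exposure, averaged over $\dcp$ & 0.5 & $<0.30$\\
Expected exposure, $\dcp=\pm90^\circ$ & 0.5 & $<0.16$\\
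Expected exposure, worst $\dcp$ & 0.5 & $<0.5$\\
Largest possible exposure & 0.5 & $\le1$\\ \hline
\end{tabular}
\caption{Exposures in nominal units. The last column assumes the Gaussian model
and Eq.~(\ref{eq:input}).}
\label{tab:sum}
\end{table}

Our numbers assume continuous monitoring and proportional running of all
samples. A real analysis would have a finite number of looks, different starting
dates and a nonlinear likelihood. Its boundaries would have to be calibrated with
pseudo-experiments, as is already necessary for $\Delta\chi^2$~\cite{Blennow}, and
declared before the data are examined. Ending the CPV test need not end the data
taking for other measurements.

\appendix
\section{Sequential CP coverage at $5\sigma$}
\label{app}

Suppose that all systematic errors are multiplied by $3/5$. By Eq.~(\ref{eq:I}),
the information becomes exactly $\frac{25}9I(9t/25)$. The input (\ref{eq:input})
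then guarantees 75\% coverage at $5\sigma$ for the fixed exposure
$25/18\simeq1.39$. We show that a mean exposure of $0.73$ suffices.

Replace $A$ by $A'=5A/3$ and $v_0$ by $A'^2$, and replace Eq.~(\ref{eq:rule}) by
\[
-2.9+7.5x<X<2.9+2.5x .
\]
The lines meet at $x=1.16<7/6$, so no truncation is needed. As in
Sec.~\ref{sec:test}, the coverage is at least 75\%. The level is at most
$e^{-14.5}=5.04\times10^{-7}$, which is below $2\Phi(-5)$. The three averages of
Sec.~\ref{sec:cost} change as follows.

Wald's identity gives $\E\tau_+\le2.9/(2.5+|\mu-5|)$, whose average is
$0.87J<0.486$.

With $y_+\le\frac53e^{3y/5-1}$ and $\gamma=7.5-\mu$, the negative branch adds at
most
\[
\frac53\,\frac{\exp\big[2.48+2.9(\gamma-\sqrt{\gamma^2+18})\big]}{\mu+7.5}
\le0.105\,e^{-\mu/2}.
\]
Indeed, the left side is log-concave on $[0,A']$, with value $0.1040$ and
logarithmic slope $-0.509$ at $\mu=0$. Its average is at most $0.21/A'<0.0161$.

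Survival to $x\ge1$ requires $|X|/x\in[4.6,5.4]$. Splitting the phases at
$|\mu|=9$ shows that the averaged density there is below $0.07$. Hence
\[
\av{\E(\tau-1)_+}\le0.07\int_1^{1.16}2(2.9-2.5x)\,dx<0.0045 .
\]

Equation~(\ref{eq:T}) holds with an extra factor $25/9$. So $T\le25/9$ always, and
\[
\av{\E T}<\tfrac{25}9\left[\tfrac12(0.486+0.0161)+\tfrac52(0.0045)\right]<0.73 .
\]

\end{document}
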